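\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Density of isomorphic fibres]{Density of isomorphic fibres in families of irreducible holomorphic symplectic varieties and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp criterion, in terms of numbers of moduli and generic Picard lattices, for two families of projective irreducible holomorphic symplectic (IHS) varieties to have isomorphic fibres over a dense subset of the product of their bases. It holds in particular when the numbers of moduli add up to at least $b_2-2$. For polarized families of complementary dimensions we count the isomorphisms and prove that they equidistribute. This extends the density theorem of Mongardi and Pacienza from a pair of complete lattice polarized families to an arbitrary pair, and from birational maps to isomorphisms. As an application, Hilbert schemes of points and generalized Kummer varieties are dense in every non-isotrivial family of their deformation type.
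\end{abstract}

\maketitle

\section{Introduction}

Markman and Mehrotra \cite{MM} proved that Hilbert schemes of points on $K3$ surfaces and generalized Kummer varieties are dense among their marked deformations. Anan'in and Verbitsky \cite{AnV} did the same for the IHS manifolds with a polarization of given type. Mongardi and Pacienza \cite{MP} then treated the polarized case: for a lattice $N$ with $b_2-\rk N\geq3$, the locus where $N$ embeds in the Picard group is either empty or dense in a component of the moduli space of marked (lattice) polarized varieties.

One can read their theorem as saying that two complete lattice polarized families have many members in common, up to birational equivalence. The aim of this note is to prove this for two \emph{arbitrary} families, with \emph{isomorphisms} in place of birational maps, under a sharp numerical condition.

We fix throughout a deformation type with $b_2\geq5$, as is the case for all known examples. Density refers to the euclidean topology. For a family $\mathcal X\to B$ we denote by $d$ its number of moduli and by $P$ the Picard lattice of its very general fibre (see Section 2). Given a second family with invariants $d'$ and $P'$, let $r(P,P')$ be the largest rank of a negative definite sublattice of $P\cap\gamma P'$, as $\gamma$ runs over the monodromy group $\Mon^2$.

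\begin{thm}\label{thm:main}
Let $\mathcal X\to B$ and $\mathcal X'\to B'$ be non-isotrivial families of projective IHS varieties.
\begin{enumerate}
\item[(i)] If $d+d'+r(P,P')\geq b_2-2$, then the set of pairs $(y,y')$ with $X_y\cong X'_{y'}$ is dense in $B\times B'$.
\item[(ii)] If $d+d'+r(P,P')<b_2-2$, then there are two families with the same invariants $(d,P)$ and $(d',P')$ for which even the set of pairs with birational fibres is nowhere dense.
\end{enumerate}
\end{thm}

Thus no weaker condition on these invariants implies density. The families in (ii) are general small perturbations of the given ones. We do not claim that density fails for every individual pair below the bound, which for algebraic families is a question of Zilber--Pink type.

When $d+d'\geq b_2-2$ the lattices play no role, and we can also treat non-projective fibres.

\begin{thm}\label{thm:kahler}
Let $\mathcal X\to B$ and $\mathcal X'\to B'$ be non-isotrivial families of IHS manifolds with $d+d'\geq b_2-2$. Assume that one of them has projective fibres, or that $b_2$ is odd, or that $\Mon^2$ contains an element of determinant $-1$. Then the set of pairs $(y,y')$ with $X_y\cong X'_{y'}$ is dense in $B\times B'$.
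\end{thm}

The assumption is automatic for all known deformation types (Remark \ref{rmk:parity}). For example, any two families of $K3$ surfaces with ten moduli share a dense set of fibres.

In the polarized case we can count. Call an isomorphism $f\colon X_y\to X'_{y'}$ \emph{rigid} if $(y,y')$ is isolated in the locus where $f^*$ remains a Hodge isometry on $H^2$, and identify isomorphisms with the same action on $H^2$.

\begin{thm}\label{thm:count}
Let $(\mathcal X,h)\to B$ and $(\mathcal X',h')\to B'$ be families of polarized IHS varieties with $\dim B=d$, $\dim B'=d'$ and $d+d'=b_2-2$. Let $\omega,\omega'$ be the Chern forms of their Hodge line bundles. There is a constant $c>0$ such that, for every $F\in C_c(B\times B')$,
$$\lim_{T\to\infty}\ \frac1{T^{b_2-2}}\sum_{\substack{f\colon X_y\to X'_{y'}\ \mathrm{rigid}\\ (h,f^*h')\leq T}}F(y,y')=c\int_{B\times B'}F\,\omega^d\wedge\omega'^{d'}.$$
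\end{thm}

For Noether--Lefschetz loci our method gives the following.

\begin{cor}\label{cor:NL}
Let $\mathcal X\to B$ be a non-isotrivial family of projective IHS varieties and put $\rho=\rk P$. Let $N$ be a non-degenerate sublattice of $H^2$ with $\rk N<\rho+d$. Suppose that $P$ and $N$ lie in a common hyperbolic sublattice of rank at most $\rho+d$. Then the points $y$ such that $\Pic(X_y)$ contains a monodromy translate of $N$ are dense in $B$.
\end{cor}

For a complete lattice polarized family one has $\rho+d=b_2-2$, and this is the theorem of \cite{MP}. From it Mongardi and Pacienza deduce the density, in polarized moduli spaces, of varieties \emph{birational} to Hilbert schemes. They point out that the argument of \cite{MM} giving actual Hilbert schemes fails for projective varieties. For moduli spaces of polarized fourfolds, actual Hilbert squares were obtained by Debarre and Macr\`i \cite{DM}. We obtain actual Hilbert schemes in all dimensions and in all families.

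\begin{cor}\label{cor:hilb}
In every non-isotrivial family of manifolds of $K3^{[m]}$ type (resp.\ generalized Kummer type), $m\geq2$, the fibres isomorphic to the Hilbert scheme of $m$ points on a $K3$ surface (resp.\ to the generalized Kummer variety of a $2$-torus) are dense. If $d\geq2$, one can also require the surface to carry a primitive polarization of any prescribed even degree.
\end{cor}

Section 5 contains further applications, to cubic fourfolds and to automorphism groups.

The density of Picard number jumps in arbitrary families goes back to Green and to Oguiso \cite{Og}. General results on the density and equidistribution of Hodge loci are due to Tayou--Tholozan \cite{TT}, Baldi--Klingler--Ullmo \cite{BKU} and Khelifa--Urbanik \cite{KU}. Amerik, Soldatenkov and Verbitsky \cite{ASV} recently showed that suitable sequences of Noether--Lefschetz divisors are dense along every holomorphic disc. These results intersect one family with special subvarieties, and they concern periods, so they do not distinguish birational models. The closest analogue of Theorem \ref{thm:count} is the count in \cite{TT} of isogenies between two families of abelian varieties.

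Our proof exploits the chaotic action of $\Mon^2$ on the unpolarized period domain, which was brought to light by Verbitsky \cite{V2}. We first count coincidences of periods, using mixing in the manner of Margulis and Eskin--McMullen \cite{EM}; compare the count of common perpendiculars in \cite{PP}. Each coincidence gives a long geodesic segment joining K\"ahler classes of the two fibres, and it comes from an isomorphism exactly when this segment crosses no wall. The main point is that walls are rarely met away from the two ends of the segment (Proposition \ref{prop:walls}). Near the ends they are controlled by $P$ and $P'$.

\section{Preliminaries}

\subsection{Periods and K\"ahler cones}
We refer to \cite{Hu,Ma} for the general theory. Let $\Lambda$ be the Beauville--Bogomolov lattice and $\mathfrak M^0$ a connected component of the moduli space of marked manifolds. Its stabilizer $\Mon^2\subset O(\Lambda)$ has finite index \cite{V1,BL}. Markings are always taken in $\mathfrak M^0$ and omitted from the notation. A lattice is \emph{hyperbolic} if it is non-degenerate of signature $(1,s)$ with $s\geq0$.

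For a sublattice $N\subset\Lambda$ put
$$\Omega(N)=\{[\sigma]\in\mathbb P(N^\perp\otimes\C):\ \sigma^2=0,\ (\sigma,\bar\sigma)>0\}.$$
For $x=[\sigma]$ let $H_x$ be the space of real classes orthogonal to $\sigma$. The positive cone $\mathcal C_x\subset H_x$ of a marked manifold depends only on its period $x$, continuously and $\Mon^2$-equivariantly \cite[\S4]{Ma}.

\begin{thm}[{\cite{V1}, \cite[Theorem 1.3]{Ma}}]\label{thm:torelli}
Marked manifolds with periods $x,x'$ are bimeromorphic if and only if $x=\gamma x'$ for some $\gamma\in\Mon^2$. Such a $\gamma$ is induced by an isomorphism if and only if it maps a K\"ahler class to a K\"ahler class.
\end{thm}

\begin{thm}[\cite{AV1,AV2}]\label{thm:mbm}
There is a $\Mon^2$-invariant set $\Delta=-\Delta\subset\Lambda$ of vectors with negative and bounded squares, the primitive MBM classes, with the following property. The K\"ahler cone of a marked manifold with period $x$ is a connected component of the complement in $\mathcal C_x$ of the hyperplanes $w^\perp$, $w\in\Delta\cap H_x$.
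\end{thm}

A \emph{family} is a proper holomorphic submersion $\mathcal X\to B$ with IHS fibres over a connected complex manifold. Locally on $B$ it can be marked, and it then has a period map $\beta$. The \emph{number of moduli} $d$ is the generic rank of $\beta$, and non-isotrivial means $d\geq1$. The primitive lattice $P\subset\Lambda$ consists of the vectors orthogonal to all $\beta(y)$. It is well defined up to $\Mon^2$, and it is hyperbolic when the fibres are projective. We will use that being K\"ahler is an open condition on $(1,1)$-classes in a family.

\subsection{The orthogonal group}\label{ss:group}
Let $K\subset\Lambda$ be a negative definite sublattice, possibly zero, and assume that $n:=b_2-2-\rk K\geq2$. Put
$$M=K^\perp,\qquad V=M_\R,\qquad G=SO^0(V)\cong SO^0(3,n-1),\qquad\Omega=\Omega(K).$$
Then $G$ acts transitively on the $n$-dimensional manifold $\Omega$. Here and in Section 3 we write $H_x$ and $\mathcal C_x$ for their intersections with $V$. The choice of a generator $\sigma$ of $x$ with $(\sigma,\bar\sigma)=1$ identifies $T_x\Omega$ with $H_x\otimes\C$.

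Let $G$ act trivially on $K$. The group $\Gamma=G\cap\Mon^2$ is an arithmetic lattice in $G$, and we normalize the Haar measure by $\vol(\Gamma\backslash G)=1$. Let $\Delta_M$ be the set of those orthogonal projections to $V$ of elements of $\Delta$ which have negative square. These lie in $M^\vee$ and have bounded squares, because $K$ is negative definite. So $\Delta_M$ is a finite union of $\Gamma$-orbits \cite{BHC}.

Fix $o=[\sigma_0]\in\Omega$ and vectors $u_\pm\in\partial\mathcal C_o$ with $(u_+,u_-)=1/2$. Put $\kappa_0=u_++u_-$, and let $E$ be the orthogonal complement of $u_+,u_-$ in $H_o$. It is negative definite of dimension $n-2$. We write $v=v_+u_++v_E+v_-u_-$ for $v\in H_o\otimes\C$. Let $a_t\in G$ multiply $u_\pm$ by $e^{\pm t}$ and fix their orthogonal complement. The stabilizers of $o$ and of $(o,\kappa_0)$ are
$$L\cong SO(2)\times SO^0(1,n-1),\qquad L_0\cong SO(2)\times SO(n-1).$$
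We denote by $G_\eps$ the open $\eps$-ball about $1$ for a left invariant Riemannian metric on $G$.

Write $\mathfrak g=\mathfrak m\oplus\mathfrak l$, where $\mathfrak l$ is the Lie algebra of $L$ and $\mathfrak m$ is an $L$-invariant complement, of real dimension $2n$. Fix a norm on $\mathfrak g$ and a small $\eps_0>0$. For $t\geq0$ and $0<\eps\leq1$ let $\mathcal B(t,\eps)$ be the set of products $\exp Y\exp Z$, with $Y\in\mathfrak m$ and $Z\in\mathfrak l$, such that
$$|\Ad(a_{-s})Y|\leq\eps\eps_0,\qquad|\Ad(a_{-s})Z|\leq\eps_0\qquad(0\leq s\leq t).$$
For $b\in\mathcal B(t,\eps)$ and $0\leq s\leq t$, the element $a_{-s}ba_s$ lies in a fixed compact set and moves $o$ by $O(\eps)$. The eigenvalues of $\Ad(a_t)$ are $1$ and $e^{\pm t}$, the latter two with multiplicity $n$. Hence
\begin{equation}\label{eq:bowen}
\vol\mathcal B(t,\eps)\gg\eps^{2n}e^{-nt}.
\end{equation}

\begin{lem}\label{lem:volume}
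For every compact $Q\subset G$ there is a compact $Q_1\subset G$ such that, for all $t\geq0$ and all measurable $\Psi\geq0$ supported in $Qa_tQ^{-1}$,
$$\int_G\Psi\ll e^{nt}\int_{Q_1\times Q_1}\Psi(ka_tk'^{-1})\,dk\,dk'.$$
Moreover $Qa_tQ^{-1}$ contains $O(e^{nt})$ elements of $\Gamma$.
\end{lem}
\begin{proof}
The double integral equals $\int_G\Psi(g)\vol\{k\in Q_1:g^{-1}ka_t\in Q_1\}\,dg$. If $g=k_0a_tk_0'^{-1}$ with $k_0,k_0'\in Q$, and $Q_1$ is large enough, the set in braces contains $k_0\mathcal B(t,1)$. Now use \eqref{eq:bowen}. For the last claim, the sets $\gamma G_\eps$ with $\gamma\in\Gamma$ are disjoint for small $\eps$, and $Qa_tQ^{-1}G_\eps$ has volume $O(e^{nt})$ by the first claim.
\end{proof}

The Lie algebra of $G$ is simple, and its action on $\Gamma\backslash G$ has a spectral gap. So there are $p\geq1$ and $0<\delta<1$ such that
\begin{equation}\label{eq:mix}
\int_{\Gamma\backslash G}\phi(z)\psi(zg)\,dz=\int\phi\int\psi+O\big(\|g\|^{-\delta}\|\phi\|_{C^p}\|\psi\|_{C^p}\big)
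\end{equation}
for smooth $\phi,\psi$; see \cite[\S2.4]{KM} and \cite[\S1]{BEG}. Here $\|g\|$ is a matrix norm, and the $C^p$-norm is defined by left invariant vector fields. We also need a case of the multiple mixing theorem of \cite{BEG}, whose proof we recall.

\begin{lem}\label{lem:triple}
For $0\leq s\leq t$,
$$\int_{\Gamma\backslash G}\phi_1(z)\phi_2(za_s)\phi_3(za_t)\,dz=\prod_i\int\phi_i+O\Big(e^{-\frac\delta4\min(s,t-s)}\prod_i\|\phi_i\|_{C^p}\Big).$$
\end{lem}
\begin{proof}
By \eqref{eq:mix} we may assume that $\int\phi_3=0$, and we normalize the three norms to $1$. The integral equals $\int f(z)\phi_3(za_{t-s})\,dz$, where $f(z)=\phi_1(za_{-s})\phi_2(z)$. Take a unipotent one-parameter subgroup with $a_{-s}\mathsf n_xa_s=\mathsf n_{e^sx}$, and put $\lambda=e^{(t-s)/2}$. Then $f(z\mathsf n_x)=f(z)+O(|x|)$. Replace $z$ by $z\mathsf n_x$ and average over $x\in[0,\lambda^{-1}]$. The integral becomes
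$$\int f(z)\psi(za_{t-s})\,dz+O(\lambda^{-1}),\qquad\psi(z)=\frac1\lambda\int_0^\lambda\phi_3(z\mathsf n_x)\,dx.$$
By \eqref{eq:mix}, $\|\psi\|_{L^2}^2\ll\lambda^{-2}\int_0^\lambda\int_0^\lambda(1+|x-x'|)^{-\delta}dx\,dx'\ll\lambda^{-\delta}$. We conclude by Cauchy--Schwarz.
\end{proof}

\section{Density and equidistribution of isomorphic fibres}

We keep the notation of \S\ref{ss:group}. Let $B\subset\C^d$ and $B'\subset\C^{d'}$ be open balls, with $d,d'\geq1$ and $d+d'=n$. Let $\beta\colon B\to\Omega$ and $\beta'\colon B'\to\Omega$ be holomorphic and generically immersive. Choose classes $\kappa(y)\in\mathcal C_{\beta(y)}$ and $\kappa'(y')\in\mathcal C_{\beta'(y')}$ of square $1$, depending smoothly on $y$ and $y'$.

\subsection{Coincidences of periods}
A \emph{frame} at $y$ is an element $k\in G$ with $ko=\beta(y)$ and $k\kappa_0=\kappa(y)$. The frames form a principal $L_0$-bundle $\mathcal F\to B$. We give it the product of Lebesgue measure on $B$ and Haar measure on the fibres. We define $\mathcal F'\to B'$ in the same way.

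\begin{defn}
A \emph{link} of length $\ell>0$ is a triple $(y,y',g)$ such that $g=ka_\ell k'^{-1}$ for some frames $k$ at $y$ and $k'$ at $y'$, and $(y,y')$ is an isolated solution of $\beta(y)=g\beta'(y')$. It is \emph{integral} if $g\in\Gamma$. Its \emph{ends} are $(y,u)$ and $(y',u')$, where $u=ku_+$ and $u'=k'u_-$.
\end{defn}

The length and the ends do not depend on the frames, since
\begin{equation}\label{eq:ends}
\cosh\ell=(\kappa(y),g\kappa'(y')),\quad u=\frac{g\kappa'(y')-e^{-\ell}\kappa(y)}{2\sinh\ell},\quad u'=\frac{g^{-1}\kappa(y)-e^{-\ell}\kappa'(y')}{2\sinh\ell}.
\end{equation}
If $n\geq3$, the Cartan decomposition of $L$ shows that every isolated solution with $\kappa(y)\neq g\kappa'(y')$ is a link. If $n=2$, such a solution has $g=ka_{\pm\ell}k'^{-1}$. The sign is constant in continuous families, and the links are the solutions with a plus sign.

The ends lie in
$$\Sigma=\{(y,ku_+):(y,k)\in\mathcal F\},\qquad\Sigma'=\{(y',k'u_-):(y',k')\in\mathcal F'\}.$$
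For $n\geq3$ the fibre $\Sigma_y$ is the sphere of boundary rays of $\mathcal C_{\beta(y)}$. For $n=2$ it is one of the two boundary rays.

Given frames $k,k'$ and tangent vectors $\dot y,\dot y'$, put $v=k^{-1}d\beta(\dot y)$ and $v'=k'^{-1}d\beta'(\dot y')$. These lie in $H_o\otimes\C$. Fix a basis of $H_o$ and define a function on $\mathcal F\times\mathcal F'$ by
\begin{equation}\label{eq:D}
D=\lim_{t\to\infty}e^{-t}\det\big[(\dot y,\dot y')\mapsto v+a_tv'\big]=\det\big[(\dot y,\dot y')\mapsto v'_+u_++v_E+v'_E+v_-u_-\big].
\end{equation}

\begin{prop}\label{prop:links}
There is a constant $c_0>0$ such that, if $\nu$ is the image on $\Sigma\times\Sigma'$ of the measure with density $c_0|D|^2$ on $\mathcal F\times\mathcal F'$, then for all $F\in C_c(\Sigma\times\Sigma')$
$$\lim_{R\to\infty}e^{-nR}\sum_{\substack{\text{integral links}\\ \ell\leq R}}F(y,u,y',u')=\int F\,d\nu.$$
\end{prop}

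\begin{proof}
\emph{Step 1: the graphs of $a_t$ have a limit.} For $\tau\in\R$ let $\mathcal G_\tau\subset\Omega\times\Omega$ be the set of pairs of the form
$$\big([\zeta+z_1u_++\tau z_2u_-],\ [\zeta+\tau z_1u_++z_2u_-]\big),\qquad\zeta\perp u_\pm,\quad\zeta^2+\tau z_1z_2=0.$$
No period lies in the span of $u_+$ and $u_-$, so the component $\zeta$ never vanishes on $\Omega$. It follows that the $\mathcal G_\tau$ are the fibres of a closed real analytic submanifold of $\Omega\times\Omega\times\R$, submersive over $\R$. They have complex dimension $n$. For $\tau=e^{-t}$ we have $\mathcal G_\tau=\{(a_tx,x):x\in\Omega\}$. So if $g=ka_tk'^{-1}$, with arbitrary $k,k'\in G$, the equation $\beta(y)=g\beta'(y')$ reads
\begin{equation}\label{eq:graph}
(k^{-1}\beta(y),k'^{-1}\beta'(y'))\in\mathcal G_\tau,\qquad\tau=e^{-t}.
\end{equation}

Fix closed balls $C\subset B$ and $C'\subset B'$ with $F$ supported over $C\times C'$. The frames over $C$ and $C'$ form a compact set, and \eqref{eq:graph} is real analytic in $(y,y',k,k',\tau)$, including at $\tau=0$. In a compact semianalytic family the fibres have a bounded number of connected components \cite[Theorem 3.14]{BM}. Hence
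\begin{equation}\label{eq:bounded}
\text{the number of links over $C\times C'$ with a given $g$ is bounded independently of $g$.}
\end{equation}
By Lemma \ref{lem:volume}, there are therefore $O(e^{nR})$ integral links over $C\times C'$ of length at most $R$.

Assume $F\geq0$, take $0\leq\chi\in C_c(\R)$, and put
$$I_R(g)=\sum_{\text{links }(y,y',g)}F(y,u,y',u')\,\chi(\ell-R).$$
These functions are uniformly bounded and supported in $Qa_RQ^{-1}$ for a fixed compact $Q$. By the upper bound just obtained, we may approximate the condition $\ell\leq R$ by such functions $\chi$. It is thus enough to prove
\begin{equation}\label{eq:smooth}
e^{-nR}\sum_{\gamma\in\Gamma}I_R(\gamma)\longrightarrow\int F\,d\nu\cdot\int_\R\chi(s)\,ne^{ns}ds.
\end{equation}

\emph{Step 2: the integral of $I_R$.} Choose smooth sections $k(y)$ and $k'(y')$ of $\mathcal F$ and $\mathcal F'$. The solutions of $\beta(y)=g\beta'(y')$ correspond to the preimages of $g$ under
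$$B\times B'\times L\to G,\qquad(y,y',l)\mapsto k(y)\,l\,k'(y')^{-1}.$$
Source and target have the same dimension. By Sard's theorem, for almost every $g$ all solutions are isolated. Translate the differential by $k^{-1}$ on the left and by $k'l^{-1}$ on the right. It then maps $T_lL$ to $\mathfrak l$ by right translation, and induces $(\dot y,\dot y')\mapsto v-lv'$ modulo $\mathfrak l$. As $G$ and $L$ are unimodular, the Jacobian is a constant times $|\det[(\dot y,\dot y')\mapsto v-lv']|^2$.

Write $l=l_1a_\ell l_2^{-1}$ with $l_1,l_2\in L_0$. In these coordinates the Haar measure of $L$ is a constant times $(\sinh\ell)^{n-2}d\ell\,dl_1\,dl_2$. Absorb $l_1,l_2$ into the frames. The area formula and \eqref{eq:D} give
$$\int_GI_R=\mathrm{const}\int_0^\infty\chi(\ell-R)(\sinh\ell)^{n-2}e^{2\ell}\Big(\int_{\mathcal F\times\mathcal F'}F|D|^2+O(e^{-\ell})\Big)d\ell.$$
So for a suitable $c_0$, the quantity $e^{-nR}\int_GI_R$ tends to the right side of \eqref{eq:smooth}.

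\emph{Step 3: the oscillation of $I_R$.} The group $G\times G$ is transitive on $\Omega\times\Omega$. By Sard's theorem, the map $(k^{-1}\beta,k'^{-1}\beta')$ is transverse to $\mathcal G_0$ for almost every $(k,k')\in G\times G$. Fix such a pair. We claim that $I_R(g)$, for $g=k_1a_Rk_1'^{-1}$, has a limit as $(k_1,k_1',R)\to(k,k',\infty)$.

At $\tau=0$ equation \eqref{eq:graph} has finitely many solutions in $C\times C'$. By the implicit function theorem each of them extends to a continuous branch of isolated solutions for nearby parameters. By compactness there are no other solutions in $C\times C'$. Now
$$e^{-R}g\to2(\,\cdot\,,k'u_-)\,ku_+,\qquad e^{-R}g^{-1}\to2(\,\cdot\,,ku_+)\,k'u_-.$$
Along the branch through $(y,y')$ we therefore have $e^{-R}\cosh\ell\to2(\kappa(y),ku_+)(\kappa'(y'),k'u_-)$. The equation at $\tau=0$ implies that the isotropic vectors $ku_+$ and $k'u_-$ lie in the Lorentzian spaces $H_{\beta(y)}$ and $H_{\beta'(y')}$. Hence this limit is non-zero. By \eqref{eq:ends}, the quantities $\ell-R$, $u$ and $u'$ all converge, which proves the claim.

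Let $O_{R,\eps}(g)$ be the oscillation of $I_R$ on $G_\eps gG_\eps$. The claim, Lemma \ref{lem:volume} and bounded convergence give
\begin{equation}\label{eq:osc}
\lim_{\eps\to0}\limsup_{R\to\infty}e^{-nR}\int_GO_{R,\eps}=0.
\end{equation}

\emph{Step 4: mixing.} Let $\theta\geq0$ be smooth, of integral $1$ and supported in $G_\eps$. Put $\bar\theta(\Gamma g)=\sum_\gamma\theta(\gamma g)$. For $\Psi\geq0$ on $G$ put $\widetilde\Psi(g)=\iint\theta(g_1)\theta(g_2)\Psi(g_1^{-1}gg_2)\,dg_1dg_2$. Unfolding gives
$$\sum_{\gamma\in\Gamma}\widetilde\Psi(\gamma)=\int_G\Psi(g)\int_{\Gamma\backslash G}\bar\theta(z)\bar\theta(zg)\,dz\,dg.$$
For $\Psi=I_R$ or $\Psi=O_{R,2\eps}$, with $\eps$ fixed and $R\to\infty$, this is $(1+o(1))\int_G\Psi$ by \eqref{eq:mix}. Moreover $|I_R-\widetilde I_R|\leq O_{R,\eps}\leq\widetilde O_{R,2\eps}$. So \eqref{eq:smooth} follows from Step 2 and \eqref{eq:osc}.
\end{proof}

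We must check that $\nu$ is not zero. A subspace of a non-degenerate complex quadratic space will be called \emph{Lagrangian} if it equals its orthogonal complement.

\begin{lem}\label{lem:nonzero}
Suppose that $\beta,\beta'$ are immersions at $y,y'$, with tangent spaces $\Theta\subset H_{\beta(y)}\otimes\C$ and $\Theta'\subset H_{\beta'(y')}\otimes\C$.
\begin{enumerate}
\item[(i)] Assume that $\Theta$ is not Lagrangian and, if $n=2$, that $\Theta'$ is not Lagrangian either. Then $D\neq0$ almost everywhere on $\mathcal F_y\times\mathcal F'_{y'}$.
\item[(ii)] Assume instead that $K=0$ and that $\gamma_0\in\Mon^2$ has determinant $-1$. Then the same conclusion holds, possibly after replacing $(\beta',\kappa')$ by $(\gamma_0\beta',\gamma_0\kappa')$.
\end{enumerate}
\end{lem}

The space $\Theta$ is not Lagrangian if $n$ is odd. Nor is it if $\beta(B)$ is orthogonal to a positive vector of $V$, for then it lies in a non-degenerate subspace of dimension $n-1$.

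\begin{proof}
The function $D$ is real analytic on the connected manifold $\mathcal F_y\times\mathcal F'_{y'}$, so one non-zero value suffices. For $n=2$ it is a non-zero multiple of $v_-v'_+$, where $v,v'$ span $k^{-1}\Theta,k'^{-1}\Theta'$. This is non-zero because $v$ and $v'$ are not isotropic.

Let $n\geq3$. The real isotropic lines are Zariski dense in the quadric of complex isotropic lines, which is irreducible and lies in no hyperplane. So for general frames, $ku_+\notin\Theta\cup\Theta^\perp$ and $k'u_-\notin\Theta'\cup\Theta'^\perp$. Then
$$A=\{v_E:v\in k^{-1}\Theta,\ v_-=0\},\qquad A'=\{v'_E:v'\in k'^{-1}\Theta',\ v'_+=0\}$$
have dimensions $d-1$ and $d'-1$, which add up to $\dim E$. The space $A$ is isometric to $\Theta\cap(ku_+)^\perp$. By \eqref{eq:D}, we have $D\neq0$ if and only if $A\cap A'=0$. Replacing $k'$ by $k'm^{-1}$, with $m\in SO(E)$, replaces $A'$ by $mA'$.

If $A\cap A'\neq0$, choose a non-isotropic $e\in E_\C$ outside $A+A'$ and outside $(A\cap A')^\perp$. The reflection $s_e$ satisfies $A\cap s_eA'=A\cap A'\cap e^\perp$, which has smaller dimension. By induction there is $m\in O(E_\C)$ with $A\cap mA'=0$. By Zariski density we can take $m$ real, with the same determinant. If $\det m=1$ we are done. If $\det m=-1$ and we are in case (ii), we use the frame $\gamma_0k'm^{-1}\in G$ for $(\gamma_0\beta',\gamma_0\kappa')$.

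In case (i) we can choose $k$ so that $A$ is not Lagrangian in $E_\C$. This is clear if $2d\neq n$. If $2d=n$, then $d\geq2$, and we pick a non-isotropic $e\in\Theta$. The hyperplane $e^\perp$ is spanned by isotropic vectors, so one of them, say $u$, is not in $\Theta^\perp$. Then $\Theta\cap u^\perp$ is not totally isotropic. This condition is Zariski open among isotropic $u\notin\Theta^\perp$, so it holds for general $u=ku_+$.

Now $A$ or $A^\perp$ contains a non-isotropic vector, and the reflection in this vector preserves $A$. Composing $m$ with it if necessary, we may assume that $\det m=1$.
\end{proof}

\subsection{Avoiding the walls}
For $(y,u)=(y,ku_+)\in\Sigma$ and $s\geq0$ put
$$\alpha_s=ka_s\kappa_0=e^{-s}\kappa(y)+2\sinh(s)\,u\in\mathcal C_{\beta(y)}.$$
Define $\alpha'_s=k'a_{-s}\kappa_0=e^{-s}\kappa'(y')+2\sinh(s)\,u'$ on $\Sigma'$. For a link $(y,y',g)$ we have $\alpha_{\ell-s}=g\alpha'_s$, and $(\alpha_s)_{0\leq s\leq\ell}$ is the geodesic from $\kappa(y)$ to $g\kappa'(y')$. We say that the link \emph{meets a wall at time $s$} if some $w\in\Delta_M$ is orthogonal to both $\beta(y)$ and $\alpha_s$.

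We have no control on the Picard lattice at $\beta(y)$, which may be much larger than the construction forces it to be. The next estimate replaces such control.

\begin{prop}\label{prop:walls}
Let $C\subset B$ and $C'\subset B'$ be closed balls, and let $J\geq1$ be an integer. The number of integral links over $C\times C'$ of length $\ell\leq R$ which meet a wall at some time in $[J,\ell-J]$ is $O(e^{nR}/J)$, uniformly in $R$ and $J$.
\end{prop}

\begin{proof}
Let $t,j$ be integers with $m:=\min(j,t-j)\geq1$. Let $\Gamma_{t,j}$ be the set of $\gamma\in\Gamma$ occurring in a link over $C\times C'$ which has length in $[t,t+1)$ and meets a wall at a time $s\in[j,j+1)$. We will prove that
\begin{equation}\label{eq:window}
\#\Gamma_{t,j}\ll e^{nt}m^{-2}.
\end{equation}
The proposition then follows from \eqref{eq:bounded}, by summing over $t\leq R$ and $J\leq j\leq t-J$.

Put $\eps=1/m$. For a large compact $Q\subset G$ and a large constant $c$, both independent of $t$ and $j$, consider the following subsets of $\Gamma\backslash G$:
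\begin{align*}
Y_1&=\{\Gamma g:\ g\in Q,\ \operatorname{dist}(go,\beta(C))\leq c\eps\},\\
Y_2&=\{\Gamma g:\ |g^{-1}w|\leq c\ \text{ and }\ |(g^{-1}w,\sigma_0)|\leq c\eps\ \text{ for some }w\in\Delta_M\},\\
Y_3&=\{\Gamma g:\ g\in Q,\ \operatorname{dist}(go,\beta'(C'))\leq c\eps\}.
\end{align*}
Here we use any Riemannian metric on $\Omega$ and any norm on $V$. Counting dimensions gives $\vol Y_1\ll\eps^{2d'}$ and $\vol Y_3\ll\eps^{2d}$.

We also have $\vol Y_2\ll\eps^2$. Indeed, for $w\in\Delta_M$ the stabilizer $G_w$ is semisimple and $\Gamma_w$ is a lattice in it \cite{BHC}. For $f\geq0$ on the hyperboloid $Gw$, unfolding gives
$$\int_{\Gamma\backslash G}\sum_{w'\in\Gamma w}f(g^{-1}w')\,dg=\vol(\Gamma_w\backslash G_w)\int_{Gw}f.$$
The map $(\,\cdot\,,\sigma_0)\colon Gw\to\C$ is a submersion, since $w^2<0$. As $\Delta_M$ consists of finitely many orbits, the bound follows.

The sets $Y_iG_\eps$ lie in sets of the same form, with larger $c$ and $Q$. Convolve their indicator functions with a bump function at scale $\eps$. We get smooth $\phi_i\geq0$ with $\phi_i=1$ on $Y_i$ and
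$$\|\phi_i\|_{C^p}\ll\eps^{-p},\qquad\prod_i\int\phi_i\ll\eps^{2n+2}.$$

Let $\gamma=ka_\ell k'^{-1}\in\Gamma_{t,j}$, and put $k''=k'a_{t-\ell}$. Then $\gamma=ka_tk''^{-1}$ and $k''o=\beta'(y')$. Let $w$ define the wall met at time $s$. The vector $(ka_s)^{-1}w$ lies in the negative definite space $H_o\cap\kappa_0^\perp$ and has bounded square. So $(ka_j)^{-1}w$ is bounded and lies in $H_o$. For $g=kb$ with $b\in\mathcal B(t,\eps)$ we have
$$ga_j=ka_j\,(a_{-j}ba_j),\qquad\gamma^{-1}ga_t=k''\,(a_{-t}ba_t).$$
The elements $b$, $a_{-j}ba_j$ and $a_{-t}ba_t$ are bounded and move $o$ by $O(\eps)$. Hence, for $c$ and $Q$ large enough, $g$ and $\gamma^{-1}ga_t$ lie in $Q$, and $z=\Gamma g$ satisfies $z\in Y_1$, $za_j\in Y_2$ and $za_t\in Y_3$.

A given $z$ comes from at most $\#(\Gamma\cap QQ^{-1})^2$ such pairs $(\gamma,g)$. By \eqref{eq:bowen} and Lemma \ref{lem:triple},
$$\#\Gamma_{t,j}\cdot\eps^{2n}e^{-nt}\ll\int\phi_1(z)\phi_2(za_j)\phi_3(za_t)\,dz\ll\eps^{2n+2}+\eps^{-3p}e^{-\delta m/4}.$$
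Since $\eps=1/m$, this is \eqref{eq:window}.
\end{proof}

Assume now that $\beta,\beta'$ are the period maps of marked families $\mathcal X,\mathcal X'$, so that $K\subset P\cap P'$. Assume also that the classes $\kappa(y),\kappa'(y')\in V$ are \emph{K\"ahler}. The set
$$\Delta^+=\{w\in\Delta\cap P:(w,\kappa(y))>0\}$$
does not depend on $y$, and its elements are positive on the K\"ahler cone of every fibre. Put
$$\mathcal N=\{(y,u)\in\Sigma:(w,u)\geq0\text{ for all }w\in\Delta^+\},$$
and define $\mathcal N'\subset\Sigma'$ in the same way. We can now state the result from which the theorems of the introduction will follow.

\begin{thm}\label{thm:general}
For all $F\in C_c(\Sigma\times\Sigma')$,
$$\lim_{R\to\infty}e^{-nR}\sum F(y,u,y',u')=\int_{\mathcal N\times\mathcal N'}F\,d\nu,$$
where the sum is over the integral links $(y,y',\gamma)$ of length at most $R$ such that $\gamma$ is induced by an isomorphism $X_y\to X'_{y'}$. If $n\geq3$, or if both families have projective fibres, then every fibre $\mathcal N_y\times\mathcal N'_{y'}$ has non-empty interior in $\Sigma_y\times\Sigma'_{y'}$.
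\end{thm}

\begin{proof}
We may assume $F\geq0$. By Theorem \ref{thm:torelli}, an integral link is counted if and only if $\alpha_\ell$ is K\"ahler on $X_y$. In that case all $\alpha_s$ with $s\leq\ell$ are K\"ahler.

Let $\mathcal N_J\subset\Sigma$ be the closed set where $(w,\alpha_J)\geq0$ for all $w\in\Delta^+$, and define $\mathcal N'_J$ likewise. These sets decrease to $\mathcal N$ and $\mathcal N'$ as $J\to\infty$. A counted link of length at least $J$ has its ends in $\mathcal N_J\times\mathcal N'_J$. By Proposition \ref{prop:links}, the upper limit is at most $\int_{\mathcal N_J\times\mathcal N'_J}F\,d\nu$ for every $J$. This gives one inequality.

Let $\mathcal U_J\subset\Sigma$ be the open set where $\alpha_J$ is K\"ahler, and define $\mathcal U'_J$ likewise. By Theorem \ref{thm:mbm}, it contains $\mathcal N_y$ whenever $\Pic(X_y)=P$. So $\mathcal U_J\times\mathcal U'_J$ contains $\mathcal N\times\mathcal N'$ up to a $\nu$-null set.

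Consider an integral link with $\ell\geq2J$ and ends in $\mathcal U_J\times\mathcal U'_J$ which is not counted. By Theorem \ref{thm:mbm}, some $w\in\Delta\cap\Pic(X_y)$ is orthogonal to some $\alpha_s$ with $0\leq s\leq\ell$. We have $J\leq s\leq\ell-J$, because the two end pieces of the geodesic consist of K\"ahler classes of $X_y$ and of $X'_{y'}$. The projection of $w$ to $V$ is non-zero, since $(w,\kappa(y))\neq0$. It is orthogonal to $\beta(y)$ and $\alpha_s$, so it has negative square and belongs to $\Delta_M$. The link thus meets a wall in $[J,\ell-J]$. By Propositions \ref{prop:links} and \ref{prop:walls}, the lower limit is at least $\int_{\mathcal N\times\mathcal N'}F\,d\nu-O(1/J)$. This proves the formula.

Finally, $\beta$ is not constant, so $\rk P^\perp\geq3$. There is therefore a non-zero $v\in H_{\beta(y)}$ orthogonal to $P$. Choose a K\"ahler class $\alpha\in H_{\beta(y)}$ not proportional to $v$. The positive cone contains no line, so $\alpha+\R v$ meets its boundary at a non-zero point. Every class close to this point is the sum of a K\"ahler class and a multiple of $v$, and hence is positive on $\Delta^+$. For $n\geq3$ this gives an open subset of $\mathcal N_y$. If $n=2$ and $P$ is hyperbolic, then $v^2<0$ and the line meets both boundary rays, so $\mathcal N_y=\Sigma_y$. The same applies to $\mathcal N'$.
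\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
Take $K=0$, so that $n=b_2-2\geq3$. Inside any non-empty open subsets of the two bases, choose embedded balls of positive dimensions adding up to $n$, on which the period maps are immersions. Choose K\"ahler classes $\kappa,\kappa'$ over them. After possibly exchanging the families or changing the marking of the second, Lemma \ref{lem:nonzero} gives a fibre of $\mathcal F\times\mathcal F'$ on which $D$ is not identically zero. The same is true of all nearby fibres, and on each of them $D\neq0$ almost everywhere by analyticity. By the last part of Theorem \ref{thm:general} we get $\nu(\mathcal N\times\mathcal N')>0$. By the first part there is a pair of isomorphic fibres over our balls.
\end{proof}

\begin{rmk}\label{rmk:parity}
For $K3^{[m]}$ type and generalized Kummer type, $m\geq2$, the number $b_2$ is odd. For $K3$ surfaces and O'Grady's two examples, $\Mon^2$ contains reflections in prime exceptional divisors \cite[\S6]{Ma}. If a deformation type had $b_2$ even and $\Mon^2\subset SO(\Lambda)$, the conclusion would fail for some non-projective families. Indeed, $\Mon^2$ would preserve the two rulings of the period quadric. Two very general maximal linear subspaces, taken in suitable rulings, would then remain disjoint under every element of $\Mon^2$.
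\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may work over a product of small balls, since the local constants $c$ must agree on overlaps. We have $d,d'\geq1$, because both are at most $b_2-3$. Take $K=0$, $\kappa=h/\sqrt{h^2}$ and $\kappa'=h'/\sqrt{h'^2}$. The group $\Gamma$ has index at most $2$ in $\Mon^2$. A second coset is handled by changing the marking of $\mathcal X'$, so we need only count the $f$ with $f^*\in\Gamma$.

Over a compact set there are finitely many rigid $f$ with $f^*\kappa'=\kappa$, since such an $f^*$ lies in a compact subset of $G$. The others are the links counted in Theorem \ref{thm:general}. The condition $(h,f^*h')\leq T$ becomes $\ell\leq R$, where $e^R\sim2T/\sqrt{h^2h'^2}$. It remains to compute the image of $\nu|_{\mathcal N\times\mathcal N'}$ on $B\times B'$.

Let $W=H_{\beta(y)}\cap P_\R^\perp$, a negative definite space. Let $\xi\in\bigwedge^dW_\C$ be the wedge product of the partial derivatives of $\beta$ at $y$. Define $W'$ and $\xi'$ likewise. Up to a constant factor,
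$$|D|=\lim_{t\to\infty}e^{-t}\,|k^{-1}\xi\wedge a_tk'^{-1}\xi'|.$$
Integrate $|D|^2$ over the frames whose ends lie in $\mathcal N_y\times\mathcal N'_{y'}$. This shows that the required density is the value at $\xi\otimes\xi'$ of a Hermitian form on $\bigwedge^dW_\C\otimes\bigwedge^{d'}W'_\C$.

This form is invariant under the pairs $(s,s')\in O(W)\times O(W')$ with $\det s=\det s'$. To see this, extend $s,s'$ by the identity and choose $s_0\in O(E)$ with the same determinant. The substitution $(k,k')\mapsto(sks_0,s'k's_0)$ preserves the domain of integration and its measure, and $s_0$ commutes with $a_t$.

Since $\dim W,\dim W'<n=d+d'$, we may assume by symmetry that $2d\neq\dim W$. Then $\bigwedge^dW_\C$ is irreducible under $SO(W)$, and $\bigwedge^{d'}W'_\C$ is irreducible under $O(W')$. So their tensor product is irreducible under our group of pairs. By Schur's lemma the density is $c_1|\xi|^2|\xi'|^2$.

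The constant $c_1$ does not depend on $(y,y')$. Indeed $SO^0(P^\perp_\R)$ fixes $P$ and is transitive on each component of $\Omega(P)$, and similarly for $P'$. It is positive by Lemma \ref{lem:nonzero} and Theorem \ref{thm:general}. Finally, $\omega$ is the pull-back of the invariant K\"ahler form of $\Omega(P)$. So $\omega^d$ is a constant times $|\xi|^2$ times Lebesgue measure, and the same holds for $\omega'^{d'}$.
\end{proof}

\section{The sharp criterion}

Theorem \ref{thm:general} requires the common lattice $K$ to be orthogonal to K\"ahler classes of both families. For projective families the following lemma allows us to arrange this.

\begin{lem}\label{lem:move}
Let $S\subset\Lambda$ be hyperbolic of rank at least $3$, and let $P,P'\subset S$ be hyperbolic sublattices of smaller rank. Let $\mathcal A\subset P_\R$ and $\mathcal A'\subset P'_\R$ be non-empty open cones of positive vectors. Then there is $\gamma\in\Mon^2$ such that $P\cap\gamma P'$ has rank at least $\rk P+\rk P'-\rk S$, and is orthogonal to a vector of $\mathcal A$ and to a vector of $\gamma\mathcal A'$. In particular $P\cap\gamma P'$ is negative definite.
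\end{lem}

\begin{proof}
Let $\pi,\pi'$ be the orthogonal projections of $S_\R$ onto $P_\R,P'_\R$. Their kernels are non-zero and negative definite. So there are isotropic $e,e'\in S_\R$ with $\pi e\in\mathcal A$ and $\pi'e'\in\mathcal A'$.

The group $\Mon^2\cap SO^0(S_\R)$ is a lattice in the isometry group of a hyperbolic space of dimension at least $2$. Its limit set is the whole boundary sphere, so the pairs of fixed points of its loxodromic elements are dense among all pairs of boundary points. After moving $e,e'$ slightly, we may assume that this group contains $\eta$ with $\eta e=\lambda e$ and $\eta e'=\lambda^{-1}e'$, where $\lambda>1$. As $j\to\infty$, we have on $S_\R$
$$\lambda^{-j}\eta^j\to\frac{(\,\cdot\,,e')}{(e,e')}\,e,\qquad\lambda^{-j}\eta^{-j}\to\frac{(\,\cdot\,,e)}{(e,e')}\,e'.$$

The operator $\Phi_j=\pi\eta^j\pi'\eta^{-j}$ on $P_\R$ is self-adjoint and is the identity on $P\cap\eta^jP'$. Moreover $\lambda^{-2j}\Phi_j$ converges to a positive multiple of $(\,\cdot\,,\pi e)\,\pi e$. This limit has a simple positive eigenvalue, with eigenvector $\pi e$. So for large $j$ the operator $\Phi_j$ has an eigenvector in $\mathcal A$ with eigenvalue greater than $1$. This eigenvector is orthogonal to $P\cap\eta^jP'$.

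The same argument, applied to $\pi'\eta^{-j}\pi\eta^j$, gives a vector of $\mathcal A'$ orthogonal to $\eta^{-j}P\cap P'$. Take $\gamma=\eta^j$. The bound on the rank holds because $\gamma P'\subset S_\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In arbitrary non-empty open subsets of the bases, choose very general points $y_0,y_0'$ where the period maps have maximal rank. Replace $B,B'$ by small balls of dimensions $d,d'$ through these points, on which the period maps are embeddings. This does not change $P$ and $P'$.

(i) We must find one pair of isomorphic fibres. By Theorem \ref{thm:kahler} we may assume that $r_0:=b_2-2-d-d'$ is positive. After changing a marking, there is a negative definite $K\subset P\cap P'$ of rank $r_0$. Then $n=d+d'$. Take for $\kappa,\kappa'$ constant positive vectors of $P_\R,P'_\R$ orthogonal to $K$; they need not be K\"ahler. By Proposition \ref{prop:links} and Lemma \ref{lem:nonzero}, there is an integral link $(y,y',\gamma)$. Changing the marking of $\mathcal X'$ by $\gamma$, we may assume $\gamma=1$. We still have $K\subset P\cap P'$, and $S=P+P'$ is hyperbolic because it lies in $\Pic(X_y)$.

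Neither of $P,P'$ contains the other. Indeed, if $P'\subset P$, then both period maps take values in the manifold $\Omega(P')$. Its dimension is less than $d+d'$, since $\rk P'>\rk K$. So the solution $(y,y')$ could not be isolated. As $P$ and $P'$ are primitive, both therefore have smaller rank than $S$. Also $\rk S\geq r_0+2\geq3$.

Apply Lemma \ref{lem:move} to the ample cones of $X_{y_0}$ and $X'_{y'_0}$, and change the marking of $\mathcal X'$ once more. Now $P\cap P'$ is negative definite, has rank at least $r_0$, and is orthogonal to a K\"ahler class on each of these two fibres. Replace $K$ by a sublattice of $P\cap P'$ of rank $r_0$. Project the two K\"ahler classes to $H_{\beta(y)}$ and $H_{\beta'(y')}$ and normalize them. After shrinking the balls, we obtain K\"ahler classes $\kappa(y),\kappa'(y')$ orthogonal to $K$. Lemma \ref{lem:nonzero} and Theorem \ref{thm:general} give $\nu(\mathcal N\times\mathcal N')>0$, and hence a pair of isomorphic fibres.

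(ii) Shrink the balls, and let $g\in SO^0(P^\perp_\R)$ and $g'\in SO^0(P'^\perp_\R)$ be close to the identity. By the local Torelli theorem, $g\beta$ and $g'\beta'$ are the period maps of families pulled back from the Kuranishi families of $X_{y_0}$ and $X'_{y'_0}$. For almost every $(g,g')$ their generic Picard lattices are $P$ and $P'$. For $\gamma\in\Mon^2$ put
$$Z_\gamma=\{(x,x')\in\Omega(P)\times\Omega(P'):x=\gamma x'\}\cong\Omega(P+\gamma P').$$
If $Z_\gamma$ is non-empty, then $P+\gamma P'$ is hyperbolic, and $Z_\gamma$ is smooth of codimension $b_2-2-\rk(P\cap\gamma P')$. By Sard's theorem, for almost every $(g,g')$ the map $(g\beta,g'\beta')$ is transverse to all the $Z_\gamma$. It then meets $Z_\gamma$ only if
$$\rk(P\cap\gamma P')\geq b_2-2-d-d'>r(P,P').$$
In that case one of $P,\gamma P'$ contains the other. Otherwise $S=P+\gamma P'$ would have rank at least $3$, and Lemma \ref{lem:move} would contradict the definition of $r(P,P')$.

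Suppose that $P\subset\gamma P'$; the other case is symmetric. Then $Z_\gamma$ depends only on the isometric embedding $\gamma\colon P'^\perp\to P^\perp$. A point $x\in\Omega(P)$ defines a positive definite form on $P^\perp_\R$, obtained by changing the sign on the classes orthogonal to $x$. If $x=\gamma x'$, our embedding preserves these definite forms. So only finitely many embeddings occur for $(x,x')$ in a compact set. By Theorem \ref{thm:torelli}, the pairs with birational fibres form a locally finite union of proper analytic subsets of $B\times B'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NL}]
We may assume $N\neq0$. Since $\rho+d\leq b_2-2$, we can enlarge the given hyperbolic lattice to one of rank exactly $\rho+d$. If $\rk N\leq d$, put $K=0$. Otherwise $\rho+d\geq3$, and we may assume that $P\cap N$ is negative definite of rank at least $\rk N-d$. This is clear if $N$ is negative definite. If $N$ is hyperbolic, it holds for a translate of $N$ by Lemma \ref{lem:move}. Choose then $K\subset P\cap N$ of rank $\rk N-d$.

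In any non-empty open subset of $B$, take a ball of dimension $\min(d,\rk N)$ on which the period map is an immersion. Let $B'$ be an open ball in $\Omega(N)$, which has dimension $b_2-2-\rk N\geq1$. The two dimensions add up to $n$. The tangent spaces of $\Omega(N)$ are non-degenerate, hence not Lagrangian. Proposition \ref{prop:links} and Lemma \ref{lem:nonzero} give an integral link $(y,y',\gamma)$, and then $\gamma N\subset\Pic(X_y)$.
\end{proof}

This last proof does not use Theorem \ref{thm:mbm}, and it is also valid for $b_2=4$.

\section{Hilbert schemes, Fano varieties of lines and automorphisms}

Each choice of a second family in Theorem \ref{thm:kahler} gives a density statement. For instance, smooth quartic surfaces have $19$ moduli, so they are dense in every non-isotrivial family of $K3$ surfaces.

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
For $K3^{[m]}$ type we have $b_2-2=21$. The Hilbert schemes (Douady spaces) of the fibres of the Kuranishi family of a $K3$ surface form a family with $20$ moduli. Those of the $K3$ surfaces with a primitive polarization of given degree form a family with $19$ moduli. For generalized Kummer type the corresponding numbers are $5$, $4$ and $3$. In both cases $b_2$ is odd, so Theorem \ref{thm:kahler} applies.
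\end{proof}

\begin{cor}
Let $Z$ be an irreducible subvariety of positive dimension of the moduli space of smooth cubic fourfolds. The cubics whose Fano variety of lines is isomorphic to the Hilbert square of a $K3$ surface are dense in $Z$. If $\dim Z\geq2$, this remains true for $K3$ surfaces of any fixed degree.
\end{cor}

\begin{proof}
By \cite{BD} and \cite{Vo}, the Fano varieties of lines form, locally and after base change, a family of $K3^{[2]}$ type with $\dim Z$ moduli. Apply Corollary \ref{cor:hilb}.
\end{proof}

For the whole moduli space and varying degree this is due to Debarre and Macr\`i \cite{DM}. For Hassett's divisors and fixed degree, the birational version is proved in \cite[\S6]{MP}.

Finally, Amerik, Soldatenkov and Verbitsky prove, for $b_2\geq6$, that fibres with infinitely many birational automorphisms are dense in every non-isotrivial polarized family. They ask whether the same holds for biregular automorphisms \cite[Remark 1.3]{ASV}. We obtain this for $d\geq2$.

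\begin{cor}
If $b_2\geq6$, then in every family with at least two moduli the fibres with infinite automorphism group are dense.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1(3)]{ASV}, a polarized moduli space contains a divisor with a non-empty Zariski open subset all of whose members have an automorphism of infinite order. This gives a family of projective varieties with $b_2-4$ moduli, and Theorem \ref{thm:kahler} applies.
\end{proof}

\end{document}
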